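\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\setlist{nosep}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathscr K}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LN}{\mathscr L^N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Vb}{\overline V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sharp conditions for the large deviations of the invariant measure of countable-state mean-field interacting particle systems}
\author{Claude}
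\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the invariant measures of mean-field jump systems on an arbitrary countable graph, under a Lyapunov condition. They satisfy the large deviation principle whenever the recurrent set of the McKean-Vlasov equation has countably many equivalence classes, or has Hausdorff dimension less than two. The rate function is a limit of Freidlin-Wentzell graph formulas, built from the lower semicontinuous envelope of the quasipotential. The paper gives a necessary and sufficient condition for the quasipotential itself to yield the rate function. These results contain the theorem of Yasodharan and Sundaresan, remove its moment assumption, and cover both of their counterexamples. The threshold two is sharp. For their class of models the large deviation principle holds if the recurrent set has zero two-dimensional Hausdorff measure, and there is a model for which this measure is finite and no large deviation principle holds.
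\end{abstract}

\section{Introduction}
The invariant measures of a randomly perturbed dynamical system are expected to satisfy a large deviation principle (LDP) governed by the Freidlin-Wentzell quasipotential. For mean-field systems with countably many states, Yasodharan and Sundaresan~\cite{YS} showed that the quasipotential can be the wrong rate function even when the particles are independent. They also proved that it is the right one for a class of models with a globally stable equilibrium. Two separate questions are involved: whether an LDP holds, and whether the quasipotential gives its rate function. We show that the first depends on the size of the recurrent set of the limiting dynamics, and the second on the tails of a single particle.

We first describe the model. Let $(\Z,\mathcal E)$ be a finite or countable directed graph with a distinguished state $0$. Let $\M$ be the space of probability measures on $\Z$, with the total variation metric $d\le1$. Each of $N$ particles jumps along $(z,z')\in\mathcal E$ at rate $\lambda_{z,z'}(\xi)>0$, where $\xi$ is the current empirical measure; we put $\lambda_{z,z'}=0$ off $\mathcal E$. The empirical measure process $\mu^N$ has the generator
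\[
\LN F(\xi)=N\sum_{z,z'}\xi(z)\lambda_{z,z'}(\xi)\Big[F\Big(\xi+\frac{\delta_{z'}-\delta_z}N\Big)-F(\xi)\Big].
\]
We write $\wp^N$ for its invariant probability measure. Let $L_\xi f(z)=\sum_{z'}\lambda_{z,z'}(\xi)(f(z')-f(z))$. The limiting dynamics is the McKean-Vlasov equation $\dot\mu_t=L_{\mu_t}^*\mu_t$, whose semiflow we denote by $\Phi_t$. With $S$ the action functional recalled in~\eqref{eq:S}, the quasipotential and its lower semicontinuous envelope are
\[
V(x,y)=\inf\{S_{[0,T]}(\varphi):T>0,\ \varphi_0=x,\ \varphi_T=y\},\qquad
\Vb(x,y)=\lim_{\delta\downarrow0}\ \inf_{d(y',y)<\delta}V(x,y').
\]

The main result of~\cite{YS} is the LDP for $\{\wp^N\}$, with rate function $V(\xi^*,\cdot)$, under the following five assumptions.
\begin{enumerate}
\item[(A1)] $\Z=\{0,1,\dots\}$, and the edges are $(z,z+1)$, $z\ge0$, and $(z,0)$, $z\ge1$.
\item[(A2)] The functions $(z+1)\lambda_{z,z+1}$ and $\lambda_{z,0}$ lie between two positive constants.
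\item[(A3)] These functions are uniformly Lipschitz.
\item[(B1)] The semiflow $\Phi$ has a globally asymptotically stable equilibrium $\xi^*$.
\item[(B2)] The $z\log z$ moment of $\Phi_t\nu$ converges to the finite $z\log z$ moment of $\xi^*$, uniformly over sets of $\nu$ on which this moment is bounded.
\end{enumerate}
That paper leaves open the case of several $\omega$-limit sets. It also asks whether $V(\xi^*,\cdot)$ equals
\[
V_\infty(y)=\inf\{S_{(-\infty,0]}(\varphi):\varphi_0=y,\ \varphi_t\to\xi^*\text{ as }t\to-\infty\}.
\]

\subsection{Assumptions and main results}
\subsubsection{Assumptions}
The following assumptions are in force throughout.
\begin{enumerate}
\item[(H1)] The graph is strongly connected, and $\bar\lambda=\sup_{z,\xi}\sum_{z'}\lambda_{z,z'}(\xi)<\infty$.
\item[(H2)] The functions $\log\lambda_{z,z'}$, $(z,z')\in\mathcal E$, are uniformly Lipschitz on $\M$.
\item[(H3)] There are $\alpha,B>0$ and $U:\Z\to[1,\infty)$, with finite sublevel sets, such that $L_\xi U\le\alpha(B-U)$ for all $\xi$.
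\end{enumerate}
Two families on $\{0,1,\dots\}$ serve as examples. A \emph{reset model} has the graph (A1) and $\inf_{z\ge1,\xi}\lambda_{z,0}(\xi)>0$. A \emph{queueing model} has nearest-neighbour edges and $\sup_{z,\xi}\lambda_{z,z+1}(\xi)<\inf_{z\ge1,\xi}\lambda_{z,z-1}(\xi)$. Given (H1), both satisfy (H3) with $U(z)=e^{\beta z}$ for small $\beta>0$. Hence (H1)--(H3) hold under (A1)--(A3). They also hold for the two counterexamples of~\cite{YS}, which are the reset and queueing models with constant rates.

A point $x\in\M$ is \emph{recurrent} if $\Phi_{t_n}x\to x$ for some $t_n\to\infty$. Let $\B$ be the closure of the set of recurrent points, that is, the Birkhoff centre. We shall see that $\B$ is compact, that it contains an equilibrium, and that
\[
\rho(a,a')=\max\{\Vb(a,a'),\Vb(a',a)\}
\]
is a continuous pseudometric on $\B$. Points at $\rho$-distance zero form an \emph{equivalence class}. We call $\B$ \emph{thin} if it has countable covers with arbitrarily small sum of $\rho$-diameters.

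Let $\A=(A_1,\dots,A_l)$ be a partition of $\B$ into nonempty compact sets. Put $|\A|=\sum_i\diam_\rho A_i$ and define
\begin{equation}\label{eq:tree}
c_{ij}=\inf_{A_i\times A_j}\Vb,\qquad W_i=\min_g\sum_{(j\to k)\in g}c_{jk},\qquad W_\A=W_i-\min_jW_j\ \text{ on }A_i.
\end{equation}
Here $g$ ranges over the spanning trees on $\{1,\dots,l\}$ with all edges directed towards $i$.

\subsubsection{Main results}
All LDPs below have speed $N$. A rate function is \emph{good} if its sublevel sets are compact.

\begin{proposition}\label{prop:tight}
For each $N$, the invariant probability measure $\wp^N$ exists, is unique, and satisfies $\int e^{N\ip\xi{\log U}}\wp^N(d\xi)\le B^N$. In particular, $\{\wp^N\}$ is exponentially tight.
\end{proposition}

\begin{theorem}\label{thm:ldp}
Suppose that $\B$ is thin. Then there are partitions with $|\A|$ arbitrarily small, $W_\A$ converges uniformly to a function $W$ as $|\A|\to0$, and $\{\wp^N\}$ satisfies the LDP with the good rate function
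\begin{equation}\label{eq:rate}
I(y)=\inf_{a\in\B}\{W(a)+\Vb(a,y)\}.
\end{equation}
The set $\B$ is thin in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item it has finitely or countably many equivalence classes;
\item its Hausdorff dimension for the metric $d$ is less than $2$;
\item its two-dimensional Hausdorff measure $\mathcal H^2(\B)$ for the metric $d$ vanishes, and either $\Z$ is finite or $\inf_{z\ne0,\xi}\lambda_{z,0}(\xi)>0$.
\end{enumerate}
Under (B1), we have $\B=\{\xi^*\}$ and $I=\Vb(\xi^*,\cdot)=V_\infty$.
\end{theorem}

Next, fix any equilibrium $\pi$ of $\Phi$. Let $p$ be the law at time $1$ of the chain with generator $L_\pi$ started from $0$. Write $H$ for relative entropy.

\begin{theorem}\label{thm:V}
Let $a\in\B$ and $y\in\M$.
\begin{enumerate}[label=(\alph*)]
\item $\Vb(a,y)<\infty$ if and only if $H(y|\pi)<\infty$.
\item If $H(y|p)<\infty$, as is the case for all $y\in\B$, then $V(a,y)=\Vb(a,y)<\infty$. Otherwise $V(a,y)=\infty$.
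\item Suppose that $\B$ is thin. Formulas~\eqref{eq:tree} and~\eqref{eq:rate}, with $V$ in place of $\Vb$, give the rate function if and only if
\begin{equation}\label{eq:renyi}
\sum_z\pi(z)^{1+\beta}p(z)^{-\beta}<\infty\quad\text{for some }\beta>0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For reset models and queueing models, \eqref{eq:renyi} is equivalent to
\begin{equation}\label{eq:decay}
\liminf_{z\to\infty}\frac1{z\log z}\sum_{k<z}\log\frac1{\lambda_{k,k+1}(\pi)}>0.
\end{equation}
In particular, (A1)--(A3) and (B1) imply the LDP with rate function $V(\xi^*,\cdot)=V_\infty$.
\end{corollary}

Thus (B2) is not needed. Forward rates of order $z^{-\gamma}$ suffice for any $\gamma>0$, whereas rates of order $1/\log z$ do not. In the two counterexamples of~\cite{YS}, Sanov's theorem identifies $V_\infty$ with $H(\cdot|\xi^*)$, and $V(\xi^*,\cdot)$ agrees with it wherever $V(\xi^*,\cdot)$ is finite.

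One would like to drop every assumption on the limiting dynamics. This is impossible, and case (c) of Theorem~\ref{thm:ldp} is sharp.

\begin{theorem}\label{thm:counter}
There is a model satisfying (A1)--(A3) for which $\B$ is an arc of equilibria with $\mathcal H^2(\B)<\infty$, and $\{\wp^N\}$ does not satisfy the LDP with any rate function.
\end{theorem}

The main difficulty in the positive results is that nearby points of $\M$ need not be connected at small cost. We use a shadowing property instead (Lemma~\ref{lemma:shadow}). It allows the starting point of a trajectory to be moved at a price that does not depend on the duration of the trajectory. Its proof tilts a coupling of two particles by the density of the controlled law. A balance of probability fluxes then identifies every subsequential rate function.

\subsection{Discussion and future directions}
The example of Theorem~\ref{thm:counter} involves only finitely many coordinates, so it also gives a finite-state model with no LDP. Its rates are Lipschitz, and we do not know what happens for analytic rates. Thinness is sharp on the scale of Hausdorff measures, but we do not claim that it is necessary for an individual model. For general graphs, a logarithm in Lemma~\ref{lemma:sync} leaves open whether $\mathcal H^2(\B)=0$ suffices. Unbounded total jump rates are not treated.

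\subsection{Related literature}
The graph formula for finitely many classes is due to Freidlin and Wentzell~\cite[Chapter~6]{FW}. Borkar and Sundaresan~\cite{BS} proved it for finite-state mean-field models, and we follow their use of subsequential rate functions and backward trajectories. In infinite dimensions, Sowers~\cite{So} and Cerrai and R\"ockner~\cite{CR} treat a single attractor, while Martirosyan~\cite{Ma} and Farf\'an et al.~\cite{FLT} treat finitely many. Quasipotentials with approximate end points are common in that literature; see~\cite{Ma,LLSW}. Gao and Han~\cite{GH} give a recent weak KAM treatment of diffusions with finitely many equilibria.

The idea of identifying the rate function through flux balance across cuts is due to Puhalskii~\cite{Pu}. He assumes a locally finite set of attractors and small cost connections between all nearby points. The latter assumption fails in the models of~\cite{YS}. The pseudometric $\rho$, its quadratic bound, and thinness are analogues of notions studied by Mather~\cite{Mat} and by Fathi, Figalli and Rifford~\cite{FFR} for Tonelli Lagrangians.

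Our counterexample builds on Whitney's function that is not constant on an arc of critical points~\cite{Wh}. Its coordinates are suggested by Klee's trick~\cite{Kl} and by the Euclidean embeddings of the Grushin plane~\cite{Seo,RV}. Liu, Tran and Yu~\cite{LTY} recently proved non-convergence in a different problem, the vanishing viscosity limit for mechanical Hamiltonians.

\subsection{Organisation}
Section~\ref{sec:prelim} collects preliminary estimates, which are proved in Appendix~\ref{app}. Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}, and Section~\ref{sec:V} studies the quasipotential. Theorems~\ref{thm:ldp}, \ref{thm:V} and~\ref{thm:counter} are proved in Sections~\ref{sec:ldp}, \ref{sec:VV} and~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Frequently used notation}
We write $\ip xf=\sum_zx(z)f(z)$. The sets $\K_M=\{x\in\M:\ip x{\log U}\le M\}$ are compact. The constant $C$ may change from line to line. A \emph{modulus} is a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. The \emph{entropy inequality} is $\int g\,dQ\le H(Q|P)+\log\int e^gdP$; optimising over bounded $g$ recovers $H(Q|P)$.

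A \emph{trajectory} is a continuous map from an interval to $\M$, and an \emph{environment} is a piecewise continuous one. For an environment $\varphi$, consider the chain $X$ on $\Z$ with generator $L_{\varphi_t}$ at time $t$. Its transition kernel is $P^\varphi_{s,t}$, and its path law with initial law $x$ is $\bP_x^\varphi$. For a constant environment $\xi$ we write $P^\xi_t$. The marginal at time $t$ of a path law $Q$ is $Q_t$. If $Q\ll\bP^\varphi_x$, then $t\mapsto Q_t$ is continuous.

\subsection{A single particle in a given environment}
The constants in the next two lemmas do not depend on the environments.

\begin{lemma}\label{lemma:chain}
\begin{enumerate}[label=(\alph*)]
\item $P^\varphi_{0,t}U\le e^{-\alpha t}U+B(1-e^{-\alpha t})$.
\item Run two copies of the chain from $z$ and $z'$, independently until their meeting time $\tau$ and together afterwards. There is $\kappa>0$ such that $\bE e^{\kappa\tau}\le CU(z)U(z')$.
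\item $d(xP^\varphi_{0,t},xP^\psi_{0,t})\le C\int_0^td(\varphi_s,\psi_s)\,ds$.
\item For every $\eta>0$ and every path law $Q$ on $[0,T]$,
\[
H(Q|\bP_x^\psi)\le(1+\eta)H(Q|\bP_x^\varphi)+C_\eta\int_0^Td(\varphi_t,\psi_t)^2dt.
\]
\end{enumerate}
\end{lemma}
By (c) and Picard iteration, $\Phi$ is a well-defined continuous semiflow.

\begin{lemma}\label{lemma:pullback}
For every environment $\varphi$ on $(-\infty,0]$ there is $\pi^\varphi\in\M$ such that
\[
d(\delta_zP^\varphi_{-t,0},\pi^\varphi)\le CU(z)e^{-\kappa t},\qquad \ip{\pi^\varphi}U\le B.
\]
The set $\B$ lies in the closure of the set of all $\pi^\varphi$. In particular, $\B$ is compact and $\ip aU\le B$ for $a\in\B$. Moreover, $\Phi$ has an equilibrium.
\end{lemma}

\subsection{Process-level large deviations}
The \emph{cost} of a trajectory $\varphi$ on $[0,T]$ is
\begin{equation}\label{eq:S}
S_{[0,T]}(\varphi)=\sup_fJ_f(\varphi),\quad
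J_f(\varphi)=\ip{\varphi_T}{f_T}-\ip{\varphi_0}{f_0}-\int_0^T\ip{\varphi_t}{\partial_tf_t+e^{-f_t}L_{\varphi_t}e^{f_t}}dt.
\end{equation}
The supremum is over functions $f$ that are $C^1$ in time and finitely supported in $\Z$. This is the functional of~\cite{YS}, in the form given in Remark~2.1 there. We omit the interval when it is clear, and set $S_{(-\infty,0]}=\sup_TS_{[-T,0]}$.

The next two statements are versions of results of Dawson and G\"artner~\cite{DG} and L\'eonard~\cite{Le}. We include proofs because our assumptions differ from theirs.

\begin{lemma}\label{lemma:entropy}
The cost is additive over adjacent intervals, and
\[
S_{[0,T]}(\varphi)=\min\{H(Q|\bP^\varphi_{\varphi_0}):Q_t=\varphi_t\text{ for all }t\},
\]
with $\min\emptyset=\infty$. Moreover, for bounded $g$,
\begin{align}
\ip{\varphi_T}g&\le S_{[0,T]}(\varphi)+\ip{\varphi_0}{\log P^\varphi_{0,T}e^g},\label{eq:dual}\\
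\sup_{t\le T}d(\varphi_t,\Phi_t\varphi_0)&\le C_T\,S_{[0,T]}(\varphi)^{1/2}.\label{eq:flow}
\end{align}
\end{lemma}

\begin{proposition}\label{prop:path}
Suppose that $\{\wp^N\}$ is exponentially tight and satisfies the LDP along a subsequence with a good rate function $I$. Along that subsequence, the stationary process $\mu^N$ satisfies the LDP in $D([0,T],\M)$ with a good rate function. This function equals $I(\varphi_0)+S_{[0,T]}(\varphi)$ for continuous $\varphi$, and is infinite otherwise.
\end{proposition}

\section{Invariant measure: Existence, uniqueness, and exponential tightness}\label{sec:tight}
\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Put $f_t=e^{-\alpha(T-t)}U+B(1-e^{-\alpha(T-t)})$. By (H3), $(\partial_t+L_\xi)f_t\le0$ for every $\xi$. The particles $X^1,\dots,X^N$ jump one at a time, so $\prod_nf_t(X^n_t)$ is a nonnegative local supermartingale. Hence
\[
\bE\prod_nU(X^n_T)\le\prod_nf_0(X^n_0)\longrightarrow B^N\quad\text{as }T\to\infty.
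\]
The particle system is an irreducible chain on $\Z^N$ with bounded rates, and this bound shows that its laws are tight. It is therefore positive recurrent, and so is the irreducible chain $\mu^N$. Fatou's lemma gives the moment bound. It follows that $\wp^N(\M\setminus\K_M)\le e^{-N(M-\log B)}$.
\end{proof}

By exponential tightness, every subsequence of $\{\wp^N\}$ has a further subsequence that satisfies the LDP with a good rate function~\cite[Lemma~4.1.23]{DZ}. We call any such function $I$ a \emph{limit rate function}. Since $\mu^N_T$ has law $\wp^N$ in the stationary regime, Proposition~\ref{prop:path} and the contraction principle give, for every $T>0$,
\begin{equation}\label{eq:LO}
I(y)=\min\{I(\varphi_0)+S_{[0,T]}(\varphi):\varphi_T=y\}.
\end{equation}
As $I$ is lower semicontinuous, it follows that
\begin{equation}\label{eq:sub}
I(y)\le I(x)+\Vb(x,y),\qquad x,y\in\M.
\end{equation}

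\section{Properties of the quasipotential}\label{sec:V}
\subsection{Shadowing}
\begin{lemma}\label{lemma:shadow}
Given $M$ and $s$, there are a constant $C$ and a modulus $\omega$ with the following property. Let $\varphi$ be a trajectory on any interval $[0,T]$ with $S(\varphi)\le s$. Let $\varphi_0,x\in\K_M$ and $\varepsilon=d(x,\varphi_0)$. Then there is a trajectory $\psi$ on $[0,T]$ with
\[
\psi_0=x,\qquad S(\psi)\le S(\varphi)+\omega(\varepsilon),\qquad d(\psi_t,\varphi_t)\le\min\{\varepsilon,C/t\}.
\]
\end{lemma}
\begin{proof}
Let $Q=f\,\bP^\varphi_{\varphi_0}$ be the minimiser in Lemma~\ref{lemma:entropy}. Since $Q_0=\varphi_0$, the density $f$ has conditional mean one given $X_0$. Extend $\varphi$ as a constant after time $T$. Choose $(X_0,X_0')$ with marginals $\varphi_0$ and $x$ so that they differ with probability $\varepsilon$. Run the coupling of Lemma~\ref{lemma:chain}(b) from this pair, and call its law $\hat\bP$. Given $(X_0,X'_0)$, the path $X$ is the chain started from $X_0$. Therefore
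\[
\hat Q=f(X)\,\hat\bP
\]
is a probability measure under which $(X_0,X_0')$ keeps its law and $X|_{[0,T]}$ has law $Q$. Also $H(\hat Q|\hat\bP)=S(\varphi)$.

Let $Q'$ be the law of $X'|_{[0,T]}$ under $\hat Q$, and put $\psi_t=Q'_t$. Then $\psi_0=x$. Projection decreases relative entropy, so $H(Q'|\bP_x^\varphi)\le S(\varphi)$. The entropy inequality, applied conditionally on $(X_0,X_0')$, gives
\[
\kappa\,\bE_{\hat Q}\tau\le s+\bE\log\big(CU(X_0)U(X_0')\big)\le s+\log C+2M.
\]
Now $d(\psi_t,\varphi_t)\le\hat Q(\tau>t)\le\min\{\varepsilon,C/t\}$, and $\int_0^Td(\psi_t,\varphi_t)^2dt\le\varepsilon\,\bE_{\hat Q}\tau\le C\varepsilon$. By Lemma~\ref{lemma:chain}(d),
\[
S(\psi)\le H(Q'|\bP_x^\psi)\le S(\varphi)+\eta s+C_\eta C\varepsilon.
\]
Taking the infimum over $\eta$ defines $\omega$.
\end{proof}

It follows at once that $\Vb$ is jointly lower semicontinuous on $\K_M\times\M$. Next, apply~\eqref{eq:dual} to truncations of $\log U$, and use Jensen's inequality and Lemmas~\ref{lemma:chain}(a) and~\ref{lemma:pullback}. This shows that
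\begin{equation}\label{eq:moment}
\text{a trajectory of cost at most $s$ that starts in $\B$ stays in }\K_{s+\log B}.
\end{equation}
We may therefore follow a trajectory from $a\in\B$ to a point near $x$, and then shadow a trajectory that starts at $x$. This gives
\begin{equation}\label{eq:triangle}
\Vb(a,y)\le\Vb(a,x)+\Vb(x,y),\qquad a\in\B,\ x,y\in\M.
\end{equation}

\subsection{A quadratic bound on the Birkhoff centre}
\begin{lemma}\label{lemma:sync}
Let $a,a'\in\B$ and $r=d(a,a')$. There are trajectories from $a$ whose durations tend to infinity, whose end points tend to $a'$, and whose costs have upper limit at most $Cr^2\log(e/r)$, read as $0$ when $r=0$. If $\Z$ is finite or $\inf_{z\ne0,\xi}\lambda_{z,0}(\xi)>0$, the logarithm may be omitted.
\end{lemma}
\begin{proof}
By a diagonal argument we may assume that $a'$ is recurrent. Put $\varphi_t=\Phi_ta'=a'P^\varphi_{0,t}$ and $\psi_t=aP^\varphi_{0,t}$. Markov kernels do not increase $d$, and $\ip aU,\ip{a'}U\le B$. So Lemma~\ref{lemma:chain}(b) gives $d(\psi_t,\varphi_t)\le\min\{r,Ce^{-\kappa t}\}$. By Lemma~\ref{lemma:chain}(d) with $Q=\bP^\varphi_a$,
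\[
S_{[0,T]}(\psi)\le C\int_0^\infty d(\psi_t,\varphi_t)^2dt\le Cr^2\log(e/r).
\]
Now stop $\psi$ at times $t_n\to\infty$ for which $\varphi_{t_n}\to a'$. In the two special cases, $P^\varphi_{t,t+1}(z,0)$ is bounded below uniformly in $z$, $t$ and $\varphi$. Then $d(\psi_t,\varphi_t)\le Cre^{-ct}$ for some $c>0$, which removes the logarithm.
\end{proof}

Together with~\eqref{eq:triangle}, this shows that $\rho$ is a continuous pseudometric on $\B$, bounded as in the lemma.

\subsection{Trajectories on an infinite horizon}
A trajectory $\varphi$ on $(-\infty,0]$ \emph{emanates from} $a$ if $\varphi_{-t_n}\to a$ for some $t_n\to\infty$.

\begin{lemma}\label{lemma:emanate}
If $\varphi$ emanates from $a\in\B$ and $s=S(\varphi)<\infty$, then $H(\varphi_0|\pi^\varphi)\le s$, the trajectory stays in $\K_{s+\log B}$, and $\Vb(a,\varphi_0)\le s$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:dual} on $[-t_n,0]$. By Lemma~\ref{lemma:pullback}, $\log P^\varphi_{-t_n,0}e^g$ converges boundedly and pointwise to $\log\ip{\pi^\varphi}{e^g}$. Hence $\ip{\varphi_0}g\le s+\log\ip{\pi^\varphi}{e^g}$ for all bounded $g$, which is the first claim. The entropy inequality gives $\ip{\varphi_0}{\log U}\le s+\log B$. The same argument applies at every earlier time. Finally, shadow $\varphi|_{[-t_n,0]}$ from $a$ and let $n\to\infty$.
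\end{proof}

\begin{lemma}\label{lemma:back}
Let $F$ be a limit rate function, or let $F=\Vb(a_0,\cdot)$ with $a_0\in\B$. If $F(y)<\infty$, there is a trajectory $\varphi$ with $\varphi_0=y$, emanating from some $a\in\B$, such that $F(a)+S(\varphi)\le F(y)$. Under (B1), $\varphi_t\to\xi^*$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
First let $F=I$ be a limit rate function. Iterating~\eqref{eq:LO} with $T=1$ produces a trajectory with $\varphi_0=y$ and
\begin{equation}\label{eq:calibrated}
F(\varphi_{-n})+S_{[-n,0]}(\varphi)\le F(y),\qquad n\ge1.
\end{equation}
The points $\varphi_{-n}$ lie in a compact sublevel set of $I$. Let $\Omega$ be their set of limit points. Since $S_{[-n,-n+1]}(\varphi)\to0$, \eqref{eq:flow} gives $\Phi_1\Omega=\Omega$. By Birkhoff's recurrence theorem, a continuous self-map of a compact metric space has a recurrent point. So there is $a\in\Omega\cap\B$, and lower semicontinuity in~\eqref{eq:calibrated} gives the required inequality. Under (B1), $\Phi_n\to\xi^*$ uniformly on compact sets. Hence $\Omega=\{\xi^*\}$, and~\eqref{eq:flow} gives $\varphi_t\to\xi^*$.

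Taking $y$ with $I(y)=0$, we see that $\min_\B I=0$. By~\eqref{eq:sub} and Lemma~\ref{lemma:sync}, $I$ is finite on $\B$.

Now let $F=\Vb(a_0,\cdot)$, and fix any limit rate function $I$. Take trajectories from $a_0$ whose end points tend to $y$ and whose costs tend to $F(y)$. We may assume that their durations exceed $1$: first follow a trajectory from Lemma~\ref{lemma:sync} with $a=a'=a_0$, and then use Lemma~\ref{lemma:shadow}. By~\eqref{eq:sub}, their final pieces of duration $1$ lie in a sublevel set of the good rate function of Proposition~\ref{prop:path}. A limit point of these pieces satisfies~\eqref{eq:calibrated} with $n=1$. Iteration gives~\eqref{eq:calibrated} for all $n$. Since $I\le I(a_0)+F$, the argument of the first paragraph applies again.
\end{proof}

Combining the two lemmas with~\eqref{eq:sub}, every limit rate function satisfies
\begin{equation}\label{eq:rep}
I(y)=\inf_{a\in\B}\{I(a)+\Vb(a,y)\},\qquad\min_\B I=0,\qquad |I(a)-I(a')|\le\rho(a,a')\ \text{ on }\B.
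\end{equation}

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}
Fix a limit rate function $I$, and let $N$ run through the corresponding subsequence. By~\eqref{eq:rep}, it remains to determine $I$ on $\B$.

\begin{lemma}\label{lemma:avoid}
Let $G\supset\B$ be open and let $T,s>0$. There is $m$ such that every trajectory on $[0,mT]$ with $I(\varphi_0)+S(\varphi)\le s$ has $\varphi_{nT}\in G$ for some $1\le n\le m$.
\end{lemma}
\begin{proof}
Suppose not. By~\eqref{eq:sub}, for each $m$ there is a trajectory of cost at most $s$ whose values at $T,2T,\dots,mT$ lie in the compact set $K=\{I\le s\}\setminus G$. It contains a block of $\lfloor\sqrt m\rfloor$ consecutive steps with total cost $O(m^{-1/2})$. Let $x$ be a limit point of the starting points of these blocks. By~\eqref{eq:flow}, $\Phi_{nT}x\in K$ for all $n\ge0$. Birkhoff's theorem then gives a recurrent point in $K$, which is impossible.
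\end{proof}

For $A,A'\subset\B$, put $\mathcal F(A,A')=\inf\{I(a)+\Vb(a,a'):a\in A,\ a'\in A'\}$.

\begin{lemma}\label{lemma:flux}
If $\B$ is the disjoint union of nonempty compact sets $A$ and $A'$, then $\mathcal F(A,A')=\mathcal F(A',A)$.
\end{lemma}
\begin{proof}
Let $s>\mathcal F(A,A')$. Let $G$ and $G'$ be the open $\delta$-neighbourhoods of $A$ and $A'$, with $\delta$ so small that they are disjoint. There is a trajectory from $A$ to $G'$, of some duration $T$, with $I(\varphi_0)+S(\varphi)<s$.

Consider the stationary chain $Y_n=\mu^N_{nT}$, and let $\tau=\min\{n\ge1:Y_n\in G\cup G'\}$. The restriction of $\wp^N$ to $G\cup G'$ is invariant for the chain watched on this set. Hence
\[
\mathbb P(Y_0\in G',Y_\tau\in G)=\mathbb P(Y_0\in G,Y_\tau\in G')\ge\mathbb P(Y_0\in G,Y_1\in G').
\]
By Proposition~\ref{prop:path}, the right side is at least $e^{-Ns'}$ for some $s'<s$ and all large $N$. Take $m$ from Lemma~\ref{lemma:avoid} for the set $G\cup G'$. The same proposition gives $\mathbb P(\tau>m)\le e^{-Ns}$ for large $N$. Therefore, for some $1\le n\le m$,
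\[
\limsup_N N^{-1}\log\mathbb P(Y_0\in G',Y_n\in G)\ge-s.
\]
The LDP upper bound now yields $x_\delta\in\overline{G'}$ and $y_\delta\in\overline G$ with $I(x_\delta)+V(x_\delta,y_\delta)\le s$.

Let $\delta\to0$. Along a subsequence, $(x_\delta,y_\delta)$ converges to a point of $A'\times A$. Proposition~\ref{prop:tight} shows that $\{I\le s\}\subset\K_M$ for some $M$. Since $\Vb$ is jointly lower semicontinuous on $\K_M\times\M$, we obtain $\mathcal F(A',A)\le s$. The claim follows by symmetry.
\end{proof}

\begin{lemma}\label{lemma:tree}
For every finite partition $\A$ of $\B$ into nonempty compact sets, $\sup_\B|I-W_\A|\le2|\A|$.
\end{lemma}
\begin{proof}
Put $I_i=\min_{A_i}I$ and $\tilde c_{ij}=\mathcal F(A_i,A_j)-I_i$. By~\eqref{eq:rep},
\[
0\le\tilde c_{ij}-c_{ij}\le\diam_\rho A_i.
\]
Define $\tilde W_i$ from $\tilde c$ as in~\eqref{eq:tree}. At most one edge of a tree leaves each vertex, so $0\le\tilde W_i-W_i\le|\A|$.

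Call $v\in\R^l$ \emph{balanced} if, for every nonempty proper subset $D$ of $\{1,\dots,l\}$,
\[
\min_{i\in D,\,j\notin D}(v_i+\tilde c_{ij})=\min_{i\notin D,\,j\in D}(v_i+\tilde c_{ij}).
\]
Lemma~\ref{lemma:flux} says that $(I_i)$ is balanced. So is $(\tilde W_i)$. Indeed, consider the chain with rates $e^{-n\tilde c_{ij}}$. By the Markov chain tree theorem~\cite[Chapter~6, Lemma~3.1]{FW}, an invariant measure is obtained by summing the products of the rates over the trees directed towards $i$. This sum is $e^{-n\tilde W_i+O(1)}$. Equate the fluxes into and out of $D$, and let $n\to\infty$.

Two balanced vectors $v,v'$ differ by a constant. Otherwise, let $D$ be the set on which $v-v'$ takes its minimum value $\mu$. Passing from $v'$ to $v$ adds exactly $\mu$ to the left side above and more than $\mu$ to the right side, a contradiction. As $\min_iI_i=0$, we get $I_i=\tilde W_i-\min_j\tilde W_j$. Thus $|I_i-W_\A|\le|\A|$ on $A_i$, and also $0\le I-I_i\le|\A|$ there.
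\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Cover $\B$ by sets $C_k$, $k\ge1$, with $\sum_k\diam_\rho C_k<\varepsilon$. Replace $C_k$ by its open $\rho$-neighbourhood of radius $\varepsilon2^{-k}$ in $\B$, and extract a finite subcover. Merging two sets that intersect does not increase the sum of the diameters. Repeated merging gives a partition $\A$ into relatively open, hence compact, sets with $|\A|\le3\varepsilon$.

By Lemma~\ref{lemma:tree}, $W_\A$ converges uniformly as $|\A|\to0$, and every limit rate function equals the limit $W$ on $\B$. By~\eqref{eq:rep}, every limit rate function is given by~\eqref{eq:rate}. The LDP therefore holds along the full sequence.

In case (a), the classes form a countable cover by sets of diameter zero. Lemma~\ref{lemma:sync} gives $\rho\le C_\gamma d^\gamma$ on $\B$ for every $0<\gamma<2$, which settles (b). In case (c) it gives $\rho\le Cd^2$. Under (B1), $\xi^*$ is the only recurrent point, so $I=\Vb(\xi^*,\cdot)$. Lemma~\ref{lemma:emanate} gives $I\le V_\infty$, and Lemma~\ref{lemma:back} gives $V_\infty\le I$.
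\end{proof}

\section{Proof of Theorem~\ref{thm:V}}\label{sec:VV}
\subsection{Comparison of environments}
Recall that $\pi P^\pi_t=\pi$ and $p=\delta_0P_1^\pi$. In particular,
\begin{equation}\label{eq:dom}
\pi(0)\,\delta_0P_t^\pi\le\pi.
\end{equation}

\begin{lemma}\label{lemma:compare}
For all environments $\varphi$ and all $y\in\M$:
\begin{enumerate}[label=(\alph*)]
\item $-\log P_1^\pi(z,0)\le C\sqrt{U(z)}$;
\item $H(y|p)\le2H(y|\delta_0P^\varphi_{0,t})+Ct^2$ for $t\ge1$;
\item $H(y|\pi)\le C(1+H(y|\pi^\varphi))$;
\item $H(\pi^\varphi|p)\le C$, and hence $H(a|p)\le C$ for $a\in\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ge1$ and $g\ge0$, we have
\begin{equation}\label{eq:CS}
P^\varphi_{0,t}\sqrt g\le e^{Ct}\sqrt{P_t^\pi g},\qquad P^\varphi_{0,t}\sqrt g\le e^{Ct^2}\sqrt{P_1^\pi g}.
\end{equation}
Both bounds follow from the Cauchy-Schwarz inequality and~\eqref{eq:girsanov} with $\beta=1$, where the summand is $(\lambda-\lambda')^2/\lambda'$. For the second, first rescale $[0,t]$ to $[0,1]$, which multiplies the rates by $t$. We also use the following consequence of the variational formula for $H$:
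\begin{equation}\label{eq:transfer}
\ip\nu{g^\beta}\le K\ip{\nu'}g^\beta\ \text{ for all }g\ge0\quad\Longrightarrow\quad\beta H(y|\nu')\le H(y|\nu)+\log K.
\end{equation}
This proves (b). For (a), Lemma~\ref{lemma:pullback} gives $P_t^\pi(z,0)\ge\pi(0)/2$ when $t=C(1+\log U(z))$. The second bound in~\eqref{eq:CS}, with $\varphi\equiv\pi$ and $g=\mathbf 1_{\{0\}}$, then gives $-\log P^\pi_1(z,0)\le C(1+\log U(z))^2$.

For the other claims, put $\nu_1=\delta_0P^\varphi_{-1,0}$ and $\nu_k=(\delta_0P^\varphi_{-k,0}-\delta_0P^\varphi_{-k+1,0})^+$ for $k\ge2$. Then $\pi^\varphi\le\sum_k\nu_k$ and $\nu_k\le\delta_0P^\varphi_{-k,0}$. The mass $m_k$ of $\nu_k$ is at most $Ce^{-\kappa k}$. For $0<\beta<1/2$, H\"older's inequality, \eqref{eq:CS} and~\eqref{eq:dom} give
\[
\ip{\nu_k}{g^\beta}\le m_k^{1-2\beta}\ip{\nu_k}{\sqrt g}^{2\beta}\le Ce^{-(1-2\beta)\kappa k+2\beta Ck}\ip\pi g^\beta.
\]
This is summable for small $\beta$, so (c) follows from~\eqref{eq:transfer}. Finally, take $g=\pi^\varphi/p$, so that $\ip pg=1$. Jensen's inequality and~\eqref{eq:CS} give
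\[
H(\pi^\varphi|p)\le2\sum_k\ip{\nu_k}{\log(1+\sqrt g)}\le2\sum_km_k\log\big(1+e^{Ck^2}/m_k\big)\le C.
\]
The bound passes to $\B$ by Lemma~\ref{lemma:pullback} and lower semicontinuity.
\end{proof}

\subsection{Correcting the end point}
\begin{lemma}\label{lemma:end}
Suppose that $H(y|p)<\infty$. There is a modulus $\omega_y$ with the following property. For every trajectory $\varphi$ of duration $T\ge2$ starting at $a\in\B$, and every $\eta>0$,
\[
V(a,y)\le(1+\eta)\big(S(\varphi)+\omega_y(\varepsilon)\big)+C_\eta\varepsilon^2T,\qquad\text{where }\varepsilon=d(\varphi_T,y).
\]
\end{lemma}
\begin{proof}
We may assume that $\varepsilon>0$ and $S(\varphi)<\infty$. Write $h(Q)=H(Q|\bP^\varphi_{Q_0})$. For any mixture $Q=(1-\varepsilon)Q^1+\varepsilon Q^2$,
\begin{equation}\label{eq:mix}
h(Q)\le(1-\varepsilon)h(Q^1)+\varepsilon h(Q^2)\le h(Q)+\varepsilon\log(e/\varepsilon).
\end{equation}
Indeed, the middle term exceeds $h(Q)$ by the conditional mutual information, given $X_0$, between the path and the label of the component. This is at most the entropy of the label.

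Let $Q$ be the minimiser for $\varphi$. Split it as above, where $(1-\varepsilon)Q^1$ has density $((\varphi_T\wedge y)/\varphi_T)(X_T)$ with respect to $Q$. We replace $Q^2$ by a law $R$ with $R_0=Q_0^2$, built in three stages.
\begin{itemize}
\item On $[0,T-2]$, run the chain in the environment $\varphi$. Since $\varepsilon R_0\le a$, Lemma~\ref{lemma:chain}(a) gives $\varepsilon\ip{R_{T-2}}U\le B$.
\item On $[T-2,T-1]$, run the bridge of the chain $L_\pi$ from the current state to $0$.
\item On $[T-1,T]$, run its bridge from $0$ to a point with law $\zeta=(y-\varphi_T\wedge y)/\varepsilon$.
\end{itemize}
Lemma~\ref{lemma:chain}(d) on $[T-2,T]$ and Lemma~\ref{lemma:compare}(a) give $h(R)\le C\ip{R_{T-2}}{\sqrt U}+2H(\zeta|p)+C$. Since $\varepsilon\zeta(z)\le y(z)\wedge\varepsilon$, we obtain
\[
\varepsilon h(R)\le C\sqrt\varepsilon+2\varepsilon\log\frac1\varepsilon+2\sum_z(y(z)\wedge\varepsilon)\log^+\frac{y(z)}{p(z)}.
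\]
By dominated convergence, the right side tends to $0$ with $\varepsilon$. So~\eqref{eq:mix} shows that $Q'=(1-\varepsilon)Q^1+\varepsilon R$ satisfies $h(Q')\le S(\varphi)+\omega_y(\varepsilon)$. Its marginals form a trajectory from $a$ to $y$ that stays within $\varepsilon$ of $\varphi$. Lemmas~\ref{lemma:entropy} and~\ref{lemma:chain}(d) complete the proof.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:V}]
(a) If $\Vb(a,y)<\infty$, then Lemmas~\ref{lemma:back} and~\ref{lemma:emanate} give $H(y|\pi^\varphi)<\infty$ for some $\varphi$. Lemma~\ref{lemma:compare}(c) gives $H(y|\pi)<\infty$.

Conversely, suppose that $H(y|\pi)<\infty$, and let $f=y/\pi$. Reweight the stationary chain $L_\pi$ on $(-\infty,0]$ by $f(X_0)$. The resulting marginals are $\varphi_{-t}=\pi\cdot P_t^\pi f$. For $K>1$ we have $\ip\pi{f\mathbf 1_{\{f>K\}}}\le(H(y|\pi)+1)/\log K$. Applying Lemma~\ref{lemma:pullback} to the bounded part of $f$, we get
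\[
d(\varphi_{-t},\pi)\le CKe^{-\kappa t}+(H(y|\pi)+1)/\log K.
\]
With $K=e^{\kappa t/2}$ this is $O(1/t)$, which is square integrable at infinity. On $[-T,0]$, the reweighted law has entropy at most $H(y|\pi)$ with respect to $\bP^\pi_{\varphi_{-T}}$. Hence $S(\varphi)<\infty$ by Lemma~\ref{lemma:chain}(d). Lemma~\ref{lemma:emanate} gives $\Vb(\pi,y)<\infty$. Then $\Vb(a,y)<\infty$ by~\eqref{eq:triangle} and Lemma~\ref{lemma:sync}.

(b) By~\eqref{eq:dom}, the function $g=\log(\pi/(\pi(0)p))$ is nonnegative, and
\begin{equation}\label{eq:Hp}
H(y|p)=H(y|\pi)+\ip yg+\log\pi(0).
\end{equation}
Suppose that $H(y|p)<\infty$; by Lemma~\ref{lemma:compare}(d), this holds on $\B$. Then $s=\Vb(a,y)$ is finite by (a). Lemma~\ref{lemma:back} provides $a'\in\B$ and a trajectory $\varphi$ with $\varphi_0=y$, $\varphi_{-t_n}\to a'$, and $\Vb(a,a')+S(\varphi)\le s$.

Fix $\eta\in(0,1)$. Choose one trajectory from $a$, of cost at most $\Vb(a,a')+\eta$ and of some duration $T_1$, that ends at a point $x$ close to $a'$. Then shadow $\varphi|_{[-t_n,0]}$ from $x$. By~\eqref{eq:moment} and Lemma~\ref{lemma:emanate}, Lemma~\ref{lemma:shadow} applies with $M=s+1+\log B$. If $x$ is close enough to $a'$, then for all large $n$ the combined trajectory costs at most $s+2\eta$. Its duration is $T_1+t_n$, and it ends within $C/t_n$ of $y$. Since $(C/t_n)^2(T_1+t_n)\to0$, Lemma~\ref{lemma:end} gives $V(a,y)\le(1+\eta)(s+2\eta)$. Hence $V(a,y)=s$.

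Now suppose that $V(a,y)<\infty$. Take a trajectory of finite cost from $a$ to $y$, of duration $T$, and its minimising path law. Precede this law by the unit-time bridge of $L_\pi$ from $0$ to a point with law $a$. This adds $H(a|p)<\infty$ to the entropy. Thus $H(y|\delta_0P^\psi_{0,T+1})<\infty$ for the concatenated environment $\psi$. Lemma~\ref{lemma:compare}(b) gives $H(y|p)<\infty$.

(c) By (b), replacing $\Vb$ by $V$ does not change $W$. It leaves~\eqref{eq:rate} unchanged where $H(y|p)<\infty$, and makes it infinite elsewhere. By (a) and~\eqref{eq:Hp}, the new formula is therefore correct if and only if $H(y|\pi)<\infty$ implies $\ip yg<\infty$. Condition~\eqref{eq:renyi} says that $\ip\pi{e^{\beta g}}<\infty$ for some $\beta>0$, so it is sufficient by the entropy inequality.

If~\eqref{eq:renyi} fails, the Gibbs variational principle gives finitely supported $y_n$, $n\ge1$, with $2^{-n}\ip{y_n}g\ge H(y_n|\pi)+1$. Put $c_n=1/\ip{y_n}g\le2^{-n}$ and $y=\sum_nc_ny_n+(1-\sum_nc_n)\pi$. By convexity, $H(y|\pi)\le\sum_n2^{-n}$. On the other hand, $\ip yg=\infty$.
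\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $r_k=\lambda_{k,k+1}(\pi)$ and $R_z=\prod_{k<z}r_k$. Let $\underline\lambda>0$ be a lower bound for the backward rates. Stationarity across the cut between $z-1$ and $z$, and at the state $z$, gives
\[
\underline\lambda\,\pi(z)\le r_{z-1}\pi(z-1)\le\bar\lambda\,\pi(z).
\]
Hence $\pi(z)=R_ze^{O(z)}$. To reach $z$ from $0$, the chain must cross the edges $(0,1),\dots,(z-1,z)$ in this order. The expected number of such ordered families of jumps in $[0,1]$ is at most $R_z/z!$, so $p(z)\le R_z/z!$. The path that makes only these jumps gives $p(z)\ge e^{-\bar\lambda}R_z/z!$. The terms of~\eqref{eq:renyi} are therefore $R_z(z!)^\beta e^{O(z)}$, and the series converges for some $\beta>0$ exactly when~\eqref{eq:decay} holds. Under (A2), the limit in~\eqref{eq:decay} is $1$.
\end{proof}

\section{A counterexample}\label{sec:counter}
We now prove Theorem~\ref{thm:counter}. The limiting dynamics will be attracted to a snowflake arc of equilibria. The noise keeps the process at a distance of order $N^{-1/2}$ from the arc. At distance $r$ we add a drift along the arc, whose direction changes very slowly as $r\to0$. Different values of $N$ then favour different parts of the arc, by exponential factors. Notation introduced in this section is local to it.

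\subsection{Coordinates around a snowflake}
By Assouad's theorem~\cite{As}, for some $m$ there is a map $\gamma:[-5,5]\to\R^m$ with $|\gamma(s)-\gamma(s')|\asymp|s-s'|^{1/2}$. After adding a coordinate, we may assume that the first coordinate of $\gamma$ vanishes. Its image $\Gamma$ has $\mathcal H^2(\Gamma)<\infty$. Extend $\gamma$ to $\R$ by constants on both sides.

Since $|s-s'|\le C|\gamma(s)-\gamma(s')|^2$, Whitney's extension theorem~\cite[Chapter~VI, Theorem~4]{St} gives a compactly supported $u\in C^{1,1}(\R^m)$ with $u(\gamma(s))=s$ for $|s|\le5$ and $\nabla u=0$ on $\Gamma$. Let $\Delta$ be a regularised distance to $\Gamma$~\cite[Chapter~VI, Theorem~2]{St}. Thus $\Delta$ is smooth off $\Gamma$, $\Delta\asymp\dist(\cdot,\Gamma)$, and $|D^j\Delta|\le C_j\Delta^{1-j}$. We arrange that $\Delta(x)=|x|$ for large $|x|$. Note that $\Delta^2\in C^{1,1}$.

Let $\gamma_r(s)=\int\gamma(s+r^2t)k(t)\,dt$, where $k$ is a smooth probability density supported in $[-1,1]$. Then
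\begin{equation}\label{eq:mollify}
|\gamma_r-\gamma|\le Cr,\qquad|\partial_s^i\partial_r^j\gamma_r|\le C(r\wedge1)\,r^{-2i-j}\quad(1\le i+j\le2).
\end{equation}
Put $n=m+1$ and $\Gamma_0=\Gamma\times\{0\}\subset\R^n$. For $X=(x,v)\in\R^m\times\R$ and a small fixed $\varepsilon>0$, define
\[
E=\sqrt{\Delta(x)^2+v^2},\qquad\sigma=u(x)+vE,\qquad w=x-\gamma_{\varepsilon E}(\sigma).
\]
Then $E\asymp\dist(X,\Gamma_0)$ and $w_1=X_1$. Let $\bar\sigma$ be the point of $[-5,5]$ nearest to $\sigma$, and put $\sigma^\perp=\sigma-\bar\sigma$.

Write $f\in\OO_i$ if $f$ is locally Lipschitz off $\Gamma_0$, with $|f|\le CE^i$ and $|\nabla f|\le CE^{i-1}$ almost everywhere. We have $\OO_i\OO_j\subset\OO_{i+j}$. A function in $\OO_1$, extended by zero on $\Gamma_0$, is Lipschitz on $\R^n$. Direct differentiation and~\eqref{eq:mollify} give
\[
\nabla E\in\OO_0,\qquad\nabla\sigma\in\OO_1,\qquad Dw\in\OO_0,\qquad E\le\partial_v\sigma\le2E.
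\]

\begin{lemma}\label{lemma:coords}
If $\varepsilon$ is small enough, then $|w|+|\sigma^\perp|^{1/2}\asymp E$. Moreover, off $\Gamma_0$ the linear map $\Xi h=(Dw\,h,\ \nabla\sigma\cdot h/E)$ is invertible, and the entries of $\Xi^{-1}$ belong to $\OO_0$.
\end{lemma}
\begin{proof}
In this proof $C$ does not depend on $\varepsilon$. Put $e=|x-\gamma(\sigma)|$. If $\gamma(s_0)$, with $|s_0|\le5$, is a point of $\Gamma$ nearest to $x$, then $|\sigma-s_0|\le CE^2$. Hence $e+|\sigma^\perp|^{1/2}\le CE$. Conversely, $\Delta(x)\le Ce$ and $|u(x)-\bar\sigma|\le Ce^2$, so
\[
v^2\le|v|E=|\sigma-u(x)|\le|\sigma^\perp|+Ce^2.
\]
Thus $e+|\sigma^\perp|^{1/2}\asymp E$. Since $\big||w|-e\big|\le C\varepsilon E$, the first claim follows.

Suppose that $\Xi(h_x,h_v)=(f,f')$. By~\eqref{eq:mollify}, $|h_x|\le|f|+C|f'|/\varepsilon+C\varepsilon|h|$. Since $\partial_v\sigma\ge E$, we also have $|h_v|\le|f'|+C|h_x|$. So $\Xi$ has a uniformly bounded inverse when $\varepsilon$ is small. As the entries of $\Xi$ are in $\OO_0$, so are those of $\Xi^{-1}$.
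\end{proof}

\subsection{The model}
Fix $\varepsilon$ as in the lemma. Let $D=\{|\sigma|\le4,\ |w|\le1\}$, a compact set. Let $\psi(\sigma,w)$ be a Lipschitz cutoff equal to $1$ on $D$ and to $0$ outside $\{|\sigma|<5,\ |w|<2\}$. Put
\[
a(r)=\sin\log\log(10/r),\qquad0<r\le2,
\]
so that $|a'(r)|\le1/r$. For a parameter $\delta\in(0,1)$, define a vector field $b$ by $b=0$ on $\Gamma_0$ and, elsewhere,
\begin{equation}\label{eq:b}
Dw\,b=-\delta^2w,\qquad\nabla\sigma\cdot b=-2\delta^2\sigma^\perp+\delta\,\psi\,|w|^2\big(a(|w|)-\sigma\big).
\end{equation}
The right sides are in $\OO_1$ and $\OO_2$ respectively. By Lemma~\ref{lemma:coords}, $b\in\OO_1$, so $b$ is Lipschitz. Along its orbits $w$ and $\sigma^\perp$ decay exponentially, and hence $E\to0$.

For large $|X|$ we have $X\cdot\nabla E=E+O(1/E)$. This gives $X\cdot\nabla\sigma=2\sigma^\perp+O(1)$ and, by~\eqref{eq:mollify}, $Dw\,X=w+O(1)$. Therefore $b=-\delta^2X+O(1)$. Choose $R$ so that $D\cup\Gamma_0\subset\{|X|<R\}$ and $X\cdot b(X)<0$ for $|X|\ge R$.

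Take the graph (A1), with $\lambda_{z,0}=1$. Let $\xi^\circ$ be the stationary law for the forward rates $r_z=1/(z+1)$. For a small $\eta\in(0,1)$, define
\[
q_z(\xi)=\sum_{z'\ge z}\xi(z'),\qquad X_z(\xi)=\frac{q_z(\xi)-q_z(\xi^\circ)}\eta,\quad1\le z\le n.
\]
The McKean-Vlasov equation reads $\dot q_z=\lambda_{z-1,z}\,\xi(z-1)-q_z$. With the rates $r_z$ this gives $\dot X=\Lambda X$, where $(\Lambda X)_z=r_{z-1}(X_{z-1}-X_z)-X_z$ and $X_0=0$. Since $r_z$ decreases, $X\cdot\Lambda X\le-|X|^2$.

Let $\chi:\R^n\to[0,1]$ be Lipschitz, equal to $1$ on $\{|X|\le R\}$ and to $0$ outside $\{|X|\le2R\}$. We modify the first $n$ forward rates by setting
\[
\lambda_{z-1,z}(\xi)=r_{z-1}+\frac{\eta\,\chi(X)\,(b(X)-\Lambda X)_z}{\xi(z-1)},\qquad1\le z\le n,
\]
where the correction is zero when $\chi(X)=0$. For small $\eta$, the denominators are bounded below on the support of $\chi$, and these rates lie in $[r_{z-1}/2,2r_{z-1}]$. Thus (A1)--(A3) hold.

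The limiting dynamics now gives $\dot X=\chi b+(1-\chi)\Lambda X$. Every orbit enters $\{|X|\le R\}$, stays there, and approaches $\Gamma_0$. If $X(\xi)\in\Gamma_0$, then $X$ and the rates are constant along the orbit of $\xi$, which therefore converges to the stationary law of those rates. So the recurrent points are equilibria, one for each point of $\Gamma_0$. Such an equilibrium is an affine function of $X$, because $\xi(z+1)/\xi(z)=r_z/(1+r_{z+1})$ for $z\ge n$. Hence $\B$ is an affine copy of $\Gamma_0$, and $\mathcal H^2(\B)<\infty$.

The process $X(\mu^N)$ is a Markov chain. It jumps by $j/(\eta N)$ at rate $N\varrho_j(X)$, where $j$ ranges over the vectors $e_z$ and $-(e_1+\dots+e_z)$, $1\le z\le n$. On $D$, for small $\eta$,
\begin{equation}\label{eq:noise}
\sum_j\varrho_j\le3,\qquad\sum_j\varrho_j\,j=\eta b,\qquad\sum_j\varrho_j\,j_1^2\ge c_0:=q_1(\xi^\circ)/2.
\end{equation}

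\subsection{Failure of the large deviation principle}
Fix $a_*\in\{-1,1\}$. Let $N\to\infty$ along a sequence on which $a(N^{-1/2})\to a_*$. Then $a(tN^{-1/2})\to a_*$ locally uniformly in $t\in(0,\infty)$. With $\ell=LN^{-1/2}$ and $L$ fixed, this gives
\begin{equation}\label{eq:slow}
\sup_{0<r\le2\ell}r^2|a(r)-a_*|=o(1/N).
\end{equation}
Put $A=20/\delta$ and define
\[
G=(\sigma-a_*)^2-\frac{w_1^2}{8\delta}+A(|w|-\ell)_+^2,\qquad D_*=\{|\sigma-a_*|<1/2,\ |w|<2\ell\}.
\]

\begin{lemma}\label{lemma:lyap}
The parameters $\delta,\eta,L$ and a constant $\theta>0$ can be chosen, independently of $a_*$, so that $\LN e^{\theta NG}\le-\theta e^{\theta NG}$ on $D\setminus D_*$ for all large $N$ in the sequence.
\end{lemma}
\begin{proof}
On $D$, \eqref{eq:b} gives
\[
b\cdot\nabla G=2\delta|w|^2\big[-(\sigma-a_*)^2+(\sigma-a_*)(a(|w|)-a_*)\big]+\frac\delta4w_1^2-40\delta|w|(|w|-\ell)_+.
\]
The bracket is at most $1$, so $b\cdot\nabla G\le-\delta|w|^2/4$ when $|w|\ge2\ell$. On the rest of $D\setminus D_*$, the bracket is at most $-1/4+5|a(|w|)-a_*|$. By~\eqref{eq:slow},
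\begin{equation}\label{eq:drift}
b\cdot\nabla G\le-\frac\delta4|w|^2+o(1/N)\quad\text{uniformly on }D\setminus D_*.
\end{equation}

Put $G_j=N\big(G(X+j/(\eta N))-G(X)\big)$. Near $D$, the gradients of $(\sigma-a_*)^2$ and $(|w|-\ell)_+^2$ are Lipschitz, with constants independent of $\delta$, $\eta$ and $\ell$. For the second function this holds because its gradient is in $\OO_1$ uniformly in $\ell$. When $|w|<\ell/2$ and $N$ is large, that function vanishes along the whole jump. The remaining term of $G$ is exactly quadratic, since $w_1=X_1$. Taylor's formula and~\eqref{eq:noise} therefore give, on $D$,
\begin{equation}\label{eq:taylor}
\sum_j\varrho_jG_j\le b\cdot\nabla G+\frac1{\eta^2N}\Big(C_0-\frac{c_0}{8\delta}+C_0A\,\mathbf 1_{\{|w|\ge\ell/2\}}\Big),
\end{equation}
where $C_0$ does not depend on $\delta$, $\eta$, $L$ or $N$.

We choose the parameters in order. First take $\delta$ with $C_0-c_0/(8\delta)\le-2$; this fixes $b$ and $R$. Next take $\eta$ as small as the construction requires. Then take $L$ with $\delta L^2/32\ge C_0A/\eta^2$, so that the last term of~\eqref{eq:taylor} contributes at most $\delta|w|^2/8$. On $D$ we have $|\nabla G|\le CE\le C|w|$, and hence $|G_j|\le C(|w|+1/N)$. Finally, take $\theta$ so small that $\theta|G_j|\le1$ and $\theta\sum_j\varrho_jG_j^2\le\delta(|w|^2+N^{-2})/8$ on $D$.

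Since $e^t-1\le t+t^2$ for $|t|\le1$, \eqref{eq:drift} and~\eqref{eq:taylor} give, on $D\setminus D_*$,
\[
e^{-\theta NG}\LN e^{\theta NG}=N\sum_j\varrho_j(e^{\theta G_j}-1)\le\theta N\big(-2/N+o(1/N)\big)\le-\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $(|w|-\ell)_+^2\ge|w|^2/2-\ell^2$, we have $G\ge(\sigma-a_*)^2+9|w|^2-A\ell^2$. Thus $\{G<8\}\subset D$ for large $N$. Consider the bounded function $F=\exp(\theta N\min\{G,8\})$. Where $G\ge8$, it attains its maximum, so $\LN F\le0$. Where $G<8$, we have $\LN F\le\LN e^{\theta NG}$. On $D_*$ we have $G\le1/4+A\ell^2$, so $\LN F\le CNe^{\theta N/3}$ for large $N$. The identity $\int\LN F\,d\wp^N=0$ and Lemma~\ref{lemma:lyap} now give
\[
\theta\int_{\{G<8\}\setminus D_*}e^{\theta NG}\,d\wp^N\le CNe^{\theta N/3}\wp^N(D_*).
\]

Define open sets $O_{\pm1}$ and closed sets $K_{\pm1}\subset O_{\pm1}$ in $\M$ by
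\[
O_{\pm1}=\{|\sigma\mp1|<3/4,\ A|w|^2<1/4\},\qquad K_{\pm1}=\{|\sigma\mp1|\le1/2,\ A|w|^2\le1/8\}.
\]
For large $N$ we have $D_*\subset K_{a_*}$, and $3/2\le G<8$ on $O_{-a_*}$. Hence, for each choice of $a_*$, there are infinitely many $N$ with
\[
\wp^N(O_{-a_*})\le e^{-\theta N}\wp^N(K_{a_*}).
\]
Suppose that the LDP holds with a rate function $I$. Using both choices of $a_*$, we get
\[
\inf_{O_{-1}}I\ \ge\ \theta+\inf_{O_1}I\ \ge\ 2\theta+\inf_{O_{-1}}I.
\]
By uniqueness of rate functions, $I$ is a limit rate function. It is therefore finite on $\B$ by~\eqref{eq:rep}. Since $O_{-1}$ meets $\B$, this is a contradiction.
\end{proof}

\appendix
\section{Proofs of Section~\ref{sec:prelim}}\label{app}
\subsection{Proof of Lemma~\ref{lemma:chain}}
Part (a) follows from (H3) and Dynkin's formula. Part (c) follows from Duhamel's formula, since (H1) and (H2) give $\sum_{z'}|\lambda_{z,z'}(\xi)-\lambda_{z,z'}(\zeta)|\le Cd(\xi,\zeta)$.

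For (b) we use the argument of Hairer and Mattingly~\cite{HM}. Put $\Sigma=U(z)+U(z')$ and $R=(4B+2)/(1-e^{-\alpha})$. By (H1) and (H2), $P^\varphi_{t,t+1}(z,0)\ge c(z)>0$ for all $\varphi$ and $t$. So from the finite set $\{\Sigma\le R\}$ the two copies meet within unit time with probability at least some $c>0$. Let $K=(2B+1)/c$ and $F=(\Sigma+K)\mathbf 1_{\{z\ne z'\}}$. For $z\ne z'$, the expectation of $F$ after unit time is at most
\[
e^{-\alpha}\Sigma+2B+K\,\bP(\tau>1)\le\tfrac12(1+e^{-\alpha})\Sigma+K-1,
\]
both when $\Sigma\le R$ and when $\Sigma>R$. This is at most $qF$ for a constant $q<1$. Hence $\bP(\tau>k)\le q^kF(z,z')$, and (b) follows.

For (d), consider two chains with the same initial law, with path laws $\bP,\bP'$ and comparable time-dependent rates $\lambda,\lambda'$. By Girsanov's formula, $(d\bP/d\bP')^\beta\,\bP$ is the law of the chain with rates $\lambda^{1+\beta}\lambda'^{-\beta}$, multiplied by the exponential of a time integral. Bounding that integral gives, for $\beta>0$,
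\begin{equation}\label{eq:girsanov}
\log\int\Big(\frac{d\bP}{d\bP'}\Big)^\beta d\bP\le\int_0^T\sup_z\sum_{z':(z,z')\in\mathcal E}\big(\lambda^{1+\beta}\lambda'^{-\beta}-(1+\beta)\lambda+\beta\lambda'\big)_{z,z'}(t)\,dt.
\end{equation}
The summand vanishes to second order at $\lambda=\lambda'$. For $\bP=\bP_x^\varphi$ and $\bP'=\bP_x^\psi$, the right side is therefore at most $C_\beta\int_0^Td(\varphi_t,\psi_t)^2dt$. By the entropy inequality,
\[
H(Q|\bP')=H(Q|\bP)+\int\log\frac{d\bP}{d\bP'}\,dQ\le\Big(1+\frac1\beta\Big)H(Q|\bP)+\frac1\beta\log\int\Big(\frac{d\bP}{d\bP'}\Big)^\beta d\bP.
\]
Take $\beta=1/\eta$.\qed

\subsection{Proof of Lemma~\ref{lemma:pullback}}
By Lemma~\ref{lemma:chain}(a) and (b), $d(\delta_0P^\varphi_{-t-s,0},\delta_zP^\varphi_{-t,0})\le CU(z)e^{-\kappa t}$ for all $s\ge0$. So $\delta_0P^\varphi_{-t,0}$ has a limit $\pi^\varphi$, and the first bound holds. The second follows from Fatou's lemma.

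For $x\in\M$ and $t>0$, put $\varphi_s=\Phi_{(t+s)^+}x$. Then $\Phi_tx=xP^\varphi_{-t,0}$, so $d(\Phi_tx,\pi^\varphi)\le\ip x{1\wedge CUe^{-\kappa t}}$. This tends to $0$ as $t\to\infty$, which proves the claim about $\B$. Finally, for constant environments, the map $\xi\mapsto\pi^\xi$ is a uniform limit of continuous maps. It sends the compact convex set $\{\ip\cdot U\le B\}\subset\ell^1$ into itself. Schauder's theorem gives a fixed point, which is an equilibrium.\qed

\subsection{Proof of Lemma~\ref{lemma:entropy}}
By (H1) and dominated convergence, the supremum in~\eqref{eq:S} is unchanged if we allow all bounded $f$ with bounded time derivative. By smoothing in time and the continuity of $\varphi$, we may also allow finitely many jumps in time. A jump at $t$ then contributes $-\ip{\varphi_t}{f_t-f_{t-}}$ to $J_f$. Additivity follows.

Write $\bP=\bP^\varphi_{\varphi_0}$. The variable
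\[
\exp\Big\{f_T(X_T)-f_0(X_0)-\int_0^T(\partial_tf_t+e^{-f_t}L_{\varphi_t}e^{f_t})(X_t)\,dt\Big\}
\]
has mean one under $\bP$. So the entropy inequality gives $S(\varphi)\le H(Q|\bP)$ whenever $Q$ has marginals $\varphi$.

Conversely, fix $0=t_0<\dots<t_k=T$ and bounded functions $g_0,\dots,g_k$. The function $f_t(z)=\log\bE[\exp\sum_{t_i>t}g_i(X_{t_i})\mid X_t=z]$ solves $\partial_tf+e^{-f}L_{\varphi_t}e^f=0$ between the times $t_i$. Hence
\[
\sum_{i\ge1}\ip{\varphi_{t_i}}{g_i}-\ip{\varphi_0}{f_0}=J_f(\varphi)\le S(\varphi).
\]
For $k=1$ this is~\eqref{eq:dual}. By Jensen's inequality,
\[
\sum_{i\ge0}\ip{\varphi_{t_i}}{g_i}-\log\bE\exp\sum_{i\ge0}g_i(X_{t_i})\le S(\varphi).
\]
By convex duality, the supremum of the left side over the $g_i$ is the minimum of $H(Q|\bP)$ subject to $Q_{t_i}=\varphi_{t_i}$ for all $i$. Suppose that $S(\varphi)<\infty$, and take minimisers along dyadic partitions. Their densities are uniformly integrable, so they have a weak limit point in $L^1(\bP)$. This limit has entropy at most $S(\varphi)$. Its marginals agree with $\varphi$ at dyadic times, and hence at all times.

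Finally, Pinsker's inequality gives $d(\varphi_t,\varphi_0P^\varphi_{0,t})\le S(\varphi)^{1/2}$. Lemma~\ref{lemma:chain}(c) and Gronwall's inequality give~\eqref{eq:flow}.\qed

\subsection{Proof of Proposition~\ref{prop:path}}
Each jump moves $\mu^N$ by at most $1/N$, and the jumps are dominated by a Poisson process of rate $N\bar\lambda$. Hence, for every $\varepsilon>0$,
\[
\lim_{\delta\to0}\limsup_N\frac1N\log\mathbb P\Big(\sup_{|s-t|\le\delta}d(\mu^N_s,\mu^N_t)>\varepsilon\Big)=-\infty.
\]
This estimate and the exponential tightness of the marginals imply that the processes are exponentially tight, and that all their subsequential rate functions are infinite off the continuous paths~\cite[Theorems~4.1 and~4.13]{FK}. It remains to find, for continuous $\varphi$, the exponential rate of the event $\mathcal T_\delta=\{\sup_td(\mu^N_t,\varphi_t)<\delta\}$ as $\delta\to0$.

\emph{Upper bound.} Given $\mu_0^N$, the variable $\exp(NJ_f(\mu^N))$ has mean one. Also, $J_f$ is Lipschitz for the uniform metric. Therefore
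\[
\mathbb P(\mathcal T_\delta)\le\wp^N\big(d(\cdot,\varphi_0)\le\delta\big)\,e^{-N(J_f(\varphi)-C_f\delta)}.
\]
Let $N\to\infty$, then let $\delta\to0$, and optimise over $f$.

\emph{Lower bound.} Suppose that $S(\varphi)<\infty$. Let $Q$ be the minimiser, and let $Q^z$ be its conditional law given $X_0=z$. By the entropy inequality, the mean number of jumps under $Q$ is finite. Let $K$ exceed this mean by $\bar\lambda T+1$. Choose a finite subset $Z$ of the support of $\varphi_0$ with $\varphi_0(Z)>1-\delta/4$.

Fix an initial configuration $(z_n)$ whose empirical measure is within $\delta'$ of $\varphi_0$. Let $\mathbb P^N$ be the law of the particle system started there, and put $\mathbb P^\varphi=\bigotimes_n\bP^\varphi_{\delta_{z_n}}$. Let $\mathbb Q$ be obtained from $\mathbb P^\varphi$ by replacing the $n$th factor with $Q^{z_n}$ whenever $z_n\in Z$.

Apply the law of large numbers to the particles starting from each $z\in Z$. For the empirical measures it holds uniformly in time, because the mean number of jumps in $[0,t]$ is continuous in $t$. If $\delta'$ is small and $N$ is large, the following event therefore has $\mathbb Q$-probability at least $1/2$, uniformly over these configurations:
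\[
\mathcal T_\delta\cap\{\text{at most $KN$ jumps}\}\cap\Big\{\log\frac{d\mathbb Q}{d\mathbb P^\varphi}\le N(S(\varphi)+\delta)\Big\}.
\]
On this event, Girsanov's formula and (H2) give $\log(d\mathbb P^\varphi/d\mathbb P^N)\le C\delta(K+\bar\lambda T)N$. Consequently,
\[
\mathbb P(\mathcal T_\delta)\ge\tfrac12\,\wp^N\big(d(\cdot,\varphi_0)<\delta'\big)\,e^{-N(S(\varphi)+C'\delta)},
\]
where $C'$ does not depend on $\delta$. Let $N\to\infty$ and then $\delta\to0$.\qed

\end{document}
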